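\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{defi}{Definition}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\F{\mathcal{F}}
\def\A{\mathcal{A}}
\def\g{\mathfrak{g}}
\def\s{\mathfrak{s}}
\def\X{\mathfrak{X}}
\def\LL{\mathfrak{L}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\begin{document}

\begin{center}
{\LARGE\bf Relations between holonomies and rigidity\\[4pt] of non-generic integrable foliations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We deform a foliation with a first integral $f$ and study all the loops in a regular fiber along which the holonomy remains the identity. Let $f$ be a Morse polynomial transversal to infinity, with no condition on its critical values. We prove that either a deformation of the same degree is Hamiltonian, or its leading term is logarithmic, or all these loops are contracted by one holomorphic map from the compactified fiber onto a curve of positive genus. On an arbitrary algebraic surface, and for deformations of any degree, the last conclusion holds as soon as one ordinary center is destroyed. This extends the theorem of Movasati and Nakai on commuting holonomies to arbitrary relations and to non-generic first integrals. The proofs combine the ramification of Dulac maps with the mixed Hodge structure on the fundamental group.
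\end{abstract}

\section{Introduction}

A foliation with a first integral has trivial holonomy along every loop in a regular fiber. After a deformation the holonomy is measured by Melnikov functions, which L.~Gavrilov \cite{Ga} expressed as iterated integrals. One expects that few relations between holonomies survive unless the deformed foliation is again integrable. The classical results of this kind concern generic first integrals and special loops. Here we allow arbitrary loops, and we describe what can go wrong without genericity.

Let $f\in\C[x,y]$ have degree $d\geq 3$. We call $f$ a \emph{Morse polynomial} if its top homogeneous part is a product of $d$ distinct lines and its critical points are non-degenerate. We call it \emph{generic} if moreover its critical values are distinct. Consider a holomorphic family of polynomial $1$-forms
\begin{equation}\label{def}
\F_\epsilon:\ \omega_\epsilon=0,\qquad \omega_0=df,\quad \deg\omega_\epsilon\leq d-1,\quad \epsilon\in(\C,0).
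\end{equation}
For a regular value $b$, let $U_b=f^{-1}(b)$, let $\bar U_b$ be its smooth compactification, and let $G=\pi_1(U_b,p)$. We denote by $K\subset G$ the normal subgroup of loops along which the holonomy of $\F_\epsilon$ is the identity for all small $\epsilon$. A loop is \emph{essential} if it is not contractible in $\bar U_b$.

\medskip
\noindent{\bf Theorem.} (Ilyashenko \cite{Il}, Movasati--Nakai \cite{MN}) {\it Let $f$ be generic and $\omega_\epsilon=df+\epsilon\omega$. Suppose that $K$ contains a vanishing cycle, or the commutator of two vanishing cycles with non-zero intersection number whose vanishing paths meet only at $b$. Then $\omega$ is exact.}
\medskip

Both proofs use the first Melnikov function that is not zero for formal reasons. This does not work for all loops: Gavrilov, Movasati and Nakai \cite{GMN} found a commutator of length five for which that function vanishes for every $\omega$. By a theorem of Ilyashenko and Pyartli, recalled in \cite{GMN}, any given identity cycle is destroyed by \emph{some} deformation if $d>3$. When critical values coincide, the persistence of a center has been studied for particular polynomials, such as products of lines \cite{Mo}, certain compositions \cite{Za} and, to first order, $y^2+P(x)$ \cite{CM}. Our main result covers all Morse polynomials, all deformations (\ref{def}) and all loops.

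If the forms $\omega_\epsilon$ are not all exact, we can write
\begin{equation}\label{lead}
\omega_\epsilon=df_\epsilon+\epsilon^k\omega+O(\epsilon^{k+1}),\qquad f_0=f,\quad k\geq1,\quad d\omega\neq0,\quad \deg\omega\le d-1 .
\end{equation}

\begin{theo}\label{main}
For a Morse polynomial $f$ and a deformation (\ref{def}), at least one of the following holds.
\begin{enumerate}
\item $\omega_\epsilon$ is exact for all $\epsilon$, so that $\F_\epsilon$ is Hamiltonian.
\item The leading term is logarithmic:
\[
\omega=dg+\sum_j\mu_j(f-c_j)\frac{df_j}{f_j},
\]
where $g\in\C[x,y]$, $\mu_j\in\C$ and $f_j$ is an irreducible factor of $f-c_j$.
\item For every regular value $b$ there is a non-constant holomorphic map $\phi:\bar U_b\to\Gamma$ onto a compact Riemann surface of positive genus such that $\phi(\delta)$ is contractible for all $\delta\in K$.
\end{enumerate}
\end{theo}

If $K$ contains an essential loop, the map $\phi$ must be ramified, and so $\Gamma$ has smaller genus than $\bar U_b$. In the second case $f$ has a reducible fiber. Hence:

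\begin{coro}\label{rigid}
Let $f$ be a Morse polynomial with irreducible fibers. Assume that at least one regular fiber $\bar U_b$ has no holomorphic map onto a curve of smaller positive genus. If $K$ contains an essential loop, then $\F_\epsilon$ is Hamiltonian. In particular this holds if two loops which do not commute in $\pi_1(\bar U_b)$ have commuting holonomies.
\end{coro}

Neither hypothesis on the fibers can be dropped. If $f=f_1f_2$, then $df+\epsilon f_2\,df_1$ has the first integral $f_1^{1+\epsilon}f_2$, and all its holonomies commute. Next take $f=P(x)+Q(y^2)$, with $P,Q$ generic of degrees $d\geq4$ and $d/2$. Its fibers have at most two nodes, so they are irreducible. The foliation $df+\epsilon y^2dx$ is a pull-back by $(x,y)\mapsto(x,y^2)$. Therefore $K$ contains the cycles vanishing at the critical points on $y=0$, and these are essential.

Theorem \ref{general} below gives the third conclusion for a fibration of any algebraic surface, with no bound on the degree of the deformation. It requires one irreducible fiber with a single node whose vanishing cycle is not in $K$; the other singular fibers are arbitrary. The main theorem of \cite{MN}, on strongly tame functions, is contained in Corollary \ref{tame}.

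We do not prove that in the second case of Theorem \ref{main} the whole family is logarithmic, nor that in the third case $\F_\epsilon$ itself is a pull-back. We make no claim about loops that are not essential.

In \S\ref{first} we prepare two tools concerning iterated integrals. Theorem \ref{general} is stated and proved in \S\ref{second}, and Theorem \ref{main} is proved in \S\ref{third}.

\section{Deformed holonomies and iterated integrals}\label{first}

Let $U$ be a smooth connected quasi-projective surface and $f:U\to\C$ a non-constant regular function with connected general fiber. Choose a finite set $C\subset\C$ such that, over $\C\setminus C$, the surface $U$ is the complement of an \'etale divisor in a smooth projective family of curves $\bar U_t$. A deformation $\F_\epsilon$ is now given by any holomorphic family $\omega_\epsilon$ of holomorphic $1$-forms on $U$ with $\omega_0=df$. For $b\notin C$ we define $G$ and $K$ as before.

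\begin{defi}\rm
A \emph{contraction} of $K$ is a non-constant holomorphic map $\phi:\bar U_b\to\Gamma$ onto a compact Riemann surface of positive genus with $\phi_*K=1$ in $\pi_1(\Gamma)$.
\end{defi}

A rational sub-Hodge structure of rank two in $H^1(\bar U_b)$ which vanishes on $K$ defines a contraction onto an elliptic curve.

The group $\Pi=\pi_1(U\setminus f^{-1}(C),p)$ acts by conjugation on $G$, hence on the complex Malcev Lie algebra $\g$ of $G$. Let $\X$ be the Lie algebra of germs at $b$ of holomorphic vector fields $a(t)\partial_t$. The holonomy $h_\delta$ is the identity for $\epsilon=0$, so it has a logarithm in $\epsilon\X[[\epsilon]]$. We obtain a continuous homomorphism
\[
\rho:\g\to\epsilon\X[[\epsilon]],\qquad K=\{\delta\in G:\rho(\log\delta)=0\}.
\]
The ideals $\rho^{-1}(\epsilon^n\X[[\epsilon]])$ are $\Pi$-invariant, and hence so is $K$. Indeed, the elements $\log\delta$ span each lower central quotient of $\g$. A congruence $\sum a_i\log h_{\delta_i}\equiv0 \bmod\epsilon^n$ with $a_i\in\C$ does not depend on the transversal section, and it persists by analytic continuation when the base point and the loops move from fiber to fiber.

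Put $H=H_1(\bar U_b,\C)$ and $H^*=H^{1,0}\oplus H^{0,1}$, and let $\Theta$ be the projection of $H^*$ onto $H^{1,0}$. Let $S$ be the identity component of the Zariski closure of $\Pi$ in $\mathrm{GL}(H)$. Its Lie algebra $\s$ is semisimple \cite[4.2.9]{D1}.

Let $\LL$ be the completed free Lie algebra on $X,Y$. For holomorphic $1$-forms $\alpha,\beta$ on $\bar U_b$ and $\Omega=\alpha X+\beta Y$, Chen's series $1+\int_\delta\Omega+\int_\delta\Omega\Omega+\cdots$ defines a homomorphism $J_{\alpha,\beta}:\g\to\LL$. The next proposition linearizes the monodromy by Hodge theory, as Hain does for mapping class groups in \cite{H2}.

\begin{prop}\label{hodge}
There are a linear section $H\subset\g$ of the projection $\g\to H$, and elements $e_i\in\g$, one for each puncture, with the following properties.
\begin{enumerate}
\item $H$ and the $e_i$ generate $\g$ topologically. The image of $H$ in $H_1(U_b,\C)$ is defined over $\R$.
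\item Each $s\in S$ extends to an automorphism of $\g$ which fixes the $e_i$ and which, on each lower central quotient, lies in the Zariski closure of $\Pi$. In particular it preserves every closed $\Pi$-invariant ideal.
\item $J_{\alpha,\beta}(h)=\alpha(h)X+\beta(h)Y$ for $h\in H$, and $J_{\alpha,\beta}(e_i)=0$.
\item $\Theta=\nu+\nu'$, where $\nu\in\s$ is semisimple, $\bar\nu=-\nu$, and $\nu'$ commutes with $S$.
\end{enumerate}
\end{prop}

\begin{proof}
As $p$ varies in $U\setminus f^{-1}(C)$, each lower central quotient of $\g$ forms an admissible graded-polarizable variation of mixed Hodge structure \cite{H1}. At a very general point, the connected algebraic monodromy group of such a variation is normal in the Mumford--Tate group \cite[Theorem 1 and its proof]{An}. It is therefore normalized by the torus which defines Deligne's bigrading $\bigoplus I^{m,n}$. The bigrading is continuous in $p$, so this holds at every point.

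The bigrading respects brackets, and we use it to identify $\g$ with $\prod_m\mathrm{Gr}^W_m\g$. We have $\mathrm{Gr}^W_{-1}\g=H$. Let $e_i\in\mathrm{Gr}^W_{-2}\g$ be the classes of the loops around the punctures. Together they span $H_1(U_b,\C)$, so they generate $\g$. The splitting of $H_1(U_b,\C)$ is real because only the weights $-1$ and $-2$ occur. This proves 1.

An element $g$ of the connected monodromy group preserves $W$. Its graded part $\mathrm{Gr}^Wg$ is a limit of conjugates of $g$ by the torus, so it belongs to the same group. It fixes the $e_i$, because $\Pi$ permutes their classes. Thus it is determined by the image of $g$ in $S$. This proves 2.

The map $J_{\alpha,\beta}$ factors through the Malcev Lie algebra of $\bar U_b$, where the $e_i$ vanish by functoriality of the bigrading. An iterated integral of $n$ holomorphic forms lies in the step $F^n$ of the Hodge filtration \cite{H1}. For $n\geq2$ it therefore vanishes on $H\subset F^{-1}\g$. This proves 3.

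Finally, $\operatorname{ad}\Theta$ is a semisimple derivation of $\s$, so it equals $\operatorname{ad}\nu$ for a unique semisimple $\nu\in\s$. From $\bar\Theta=1-\Theta$ we get $\bar\nu=-\nu$.
\end{proof}

Contractions onto curves of higher genus will come from the following statement. It is close to Brudnyi's description of universal centers \cite{Br}. The use of a rank two system with a large parameter follows ideas of Simpson \cite{Si} and Hambly--Lyons \cite{HL}.

\begin{prop}\label{wkb}
Let $\alpha,\beta$ be linearly independent holomorphic $1$-forms on a compact Riemann surface. They are pull-backs by a holomorphic map $\phi$ onto a curve $\Gamma$ of genus at least two with the following property. If the system
\begin{equation}\label{sys}
dZ=Z\begin{pmatrix}\sigma\alpha&\eta\beta\\ \eta\beta&-\sigma\alpha\end{pmatrix}
\end{equation}
has trivial monodromy along a loop $\delta$ for all $\sigma,\eta\in\C$, then $\phi(\delta)$ is contractible.
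\end{prop}

\begin{proof}
Let $r=\beta/\alpha$ and $r_1=dr/\alpha$, and let $\Gamma$ have the function field $\C(r,r_1)$. The forms $\alpha=dr/r_1$ and $\beta=r\alpha$ descend to $\Gamma$. They are holomorphic there because their pull-backs are. From now on we work on $\Gamma$.

Suppose that $\delta$ is not contractible and has trivial monodromy. Taking $\eta=0$ gives $\int_\delta\alpha=0$, so $A=\int\alpha$ is single-valued along $\delta$. Replace $\delta$ by a shortest freely homotopic loop for the flat metric $|\alpha|$. Since its period is zero, it is a chain of straight segments joining zeros of $\alpha$, with angles at least $\pi$ on both sides of each vertex.

After multiplying $\alpha$ by a constant, $\re A$ is strictly monotone on each segment. Start the loop at a point where $\re A$ is increasing. Let $s^0_1<\dots<s^0_{2n}$ be the parameters of the local extrema of $\re A$, which are alternately maxima and minima. The coefficient of $\eta^{2n}$ in the upper left entry of the monodromy is
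\[
\Phi(\sigma)=\int_{s_1<\dots<s_{2n}}\exp\Big(2\sigma\sum_{j=1}^n\big(A(s_{2j-1})-A(s_{2j})\big)\Big)\,\beta(s_1)\cdots\beta(s_{2n}).
\]
The real part of the sum is at most the total descent of $\re A$, with equality only at $s=s^0$. Divide $\Phi$ by the value of the exponential at $s^0$ and let $\sigma\to+\infty$. Up to an exponentially small error, the quotient is a product of $2n$ integrals
\[
\int e^{-\sigma z^m}\beta ,
\]
one along a short arc of $\delta$ through each extremum. Here $z$ is a local coordinate and $\alpha$ is a constant multiple of $d(z^m)$.

The two halves of such an arc lie in $\re z^m>0$, which is a union of $m$ open sectors of flat angle $\pi$. By the angle condition they lie in different sectors. With another exponentially small error we move them to rays $\zeta_1\R_+$ and $\zeta_2\R_+$, where $\zeta_1\neq\zeta_2$ are $m$-th roots of unity. If $\beta=\sum_{l\ge1} b_lz^{l-1}dz$, Watson's lemma gives the asymptotic expansion
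\[
\sum_{l\geq1}b_l\,(\zeta_2^l-\zeta_1^l)\,\sigma^{-l/m}\int_0^\infty e^{-z^m}z^{l-1}dz .
\]
If all its terms vanished, $\beta$ would be invariant under $z\mapsto(\zeta_2/\zeta_1)z$. So would $r$ and $r_1$, which is impossible because they generate the function field. Thus each factor is asymptotic to a non-zero multiple of a power of $\sigma$. Hence $\Phi\not\equiv0$, a contradiction.
\end{proof}

\section{Fibrations with an ordinary singular fiber}\label{second}

We keep the notation of \S\ref{first} and write $\langle\cdot,\cdot\rangle$ for the intersection form.

\begin{theo}\label{general}
Assume that the monodromy of $f$ along some loop in $\C\setminus C$ is the Dehn twist about a simple closed curve $\delta_0\subset U_b$ which does not separate $\bar U_b$. Let $V\subset H$ be the span of $S\delta_0$. For any deformation $\F_\epsilon$, either $\delta_0\in K$, or $K$ has a contraction onto a curve of genus at least $\frac12\dim V$.
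\end{theo}

The assumption holds if one fiber is irreducible, has a single node, and does not degenerate at infinity. Nothing is required of $H_1(U,\Q)$.

\begin{proof}
The operators $N_\delta=\langle\cdot,\delta\rangle\delta$, $\delta\in S\delta_0$, generate an ideal $\mathfrak l$ of $\s$. By semisimplicity,
\[
H=\mathfrak lH\oplus H^{\mathfrak l}=V\oplus V^\perp .
\]
This decomposition is rational, and it is one of Hodge structures by Proposition \ref{hodge}.4. Split $V$ into simple $\mathfrak l$-modules. Each $\delta\in S\delta_0$ lies in one of them, because $N_\delta$ has rank one. The orbit is irreducible, so $V$ is simple. A Lie subalgebra of $\mathfrak{sp}(V)$ which acts irreducibly and is generated by operators $N_\delta$ equals $\mathfrak{sp}(V)$ \cite[5.11]{D2}. Hence $S$ contains $\mathrm{Sp}(V)$, acting trivially on $V^\perp$.

Assume $\delta_0\notin K$. We claim that the image of $\ker\rho$ in $H$ is orthogonal to $\delta_0$, and so, by invariance, to $V$. The loops disjoint from $\delta_0$ span the hyperplane $\delta_0^\perp$ of $H_1(U_b,\C)$. If the claim failed, they would generate $\g/\ker\rho$. The twist fixes these loops, so it would act trivially on $G/K$. But it multiplies a loop crossing $\delta_0$ once by a conjugate of $\delta_0^{\pm1}$. This proves the claim.

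If $\dim V=2$, the claim gives a contraction onto an elliptic curve. Let $\dim V\geq4$. By the claim $\rho(V)\neq0$, so
\[
\rho|_V=\epsilon^kI+O(\epsilon^{k+1}),\qquad 0\neq I:V\to\X .
\]
The kernel of $I$ is $S$-invariant by Proposition \ref{hodge}.2, so $I$ is injective. At a general point $t_0$ near $b$, the vanishing orders of the fields in $I(V)$ are $0,1,\dots,\dim V-1$. The vectors of order two do not all lie on one line. We can therefore choose $v_2$ of order two such that $v_2^\perp$ is not the hyperplane of vectors of positive order. Then we choose $v_0\in v_2^\perp$ of order zero.

Let $\alpha,\beta$ be independent holomorphic forms vanishing on $V^\perp$. They span an isotropic plane, so they are the first two coordinates in a symplectic basis $h_1,h_2,\dots,h_1',h_2',\dots$ of $V$. Multiply $h_1,h_2$ by $T$ and $h_1',h_2'$ by $T^{-1}$, and then apply a fixed symplectic map sending $h_1,h_2$ to $v_0,v_2$. We get $s_T\in S$, a Laurent polynomial in $T$, with
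\[
s_T(h)=T\big(\alpha(h)v_0+\beta(h)v_2\big)+O(1),\qquad h\in H,\ T\to\infty .
\]

Let $\delta\in K$, and let $W_{m,n}(X,Y)$ be the bihomogeneous components of $J_{\alpha,\beta}(\log\delta)$. By Proposition \ref{hodge}.2 we have $\rho(s_T\log\delta)=0$. On the generators, $\rho\circ s_T$ involves only monomials $T^i\epsilon^j$ with $j\geq ki$. The part with $j=ki$ is $T\epsilon^k(\alpha\, Iv_0+\beta\, Iv_2)$ on $H$ and zero on the $e_i$. By Proposition \ref{hodge}.3, the coefficient of $(T\epsilon^k)^N$ gives
\[
\sum_{m+n=N}W_{m,n}(Iv_0,Iv_2)=0 .
\]
We may rescale $v_0$, so each term vanishes. Taking the part of lowest order at $t_0$ gives
\[
W_{m,n}\big(\partial_t,(t-t_0)^2\partial_t\big)=0 .
\]
These two fields are opposite root vectors of $\mathfrak{sl}_2$. Hence the system with matrix $\left(\begin{smallmatrix}0&\alpha\\ \beta&0\end{smallmatrix}\right)$ has trivial monodromy along $K$.

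Apply this to the pairs $\sigma\alpha\pm i\eta\beta$. The resulting system is conjugate to (\ref{sys}) by a constant matrix. By Proposition \ref{wkb}, $\alpha$ and $\beta$ are pull-backs by a contraction onto a curve of genus at least two. By the de Franchis--Severi theorem, $\bar U_b$ has only finitely many maps onto such curves up to isomorphism. A complex vector space is not a finite union of proper subvarieties, so one contraction serves for all pairs $(\alpha,\beta)$. Its target has genus at least $\frac12\dim V$.
\end{proof}

In \cite{MN}, a function $f$ on an affine surface $U=M\setminus D$, with $M$ projective, is called \emph{strongly tame} under the following conditions. The divisor $D$ is smooth and connected, and $H_1(U,\Q)=0$. The general fiber is connected, has positive genus and has closure transversal to $D$. The critical points are non-degenerate with distinct values, and the Dynkin diagram is connected.

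\begin{coro}\label{tame}
Let $f$ be strongly tame. Assume that $K$ contains an essential loop, or that two loops with linearly independent classes in $H$ have commuting holonomies. Then $K=G$. If moreover the pole order of $\omega_\epsilon$ along $D$ is at most that of $df$, then $\F_\epsilon$ has a rational first integral for small $\epsilon$.
\end{coro}

The condition imposed on the two vanishing cycles in \cite[Theorem 2]{MN} implies that they are independent in $H$.

\begin{proof}
By \cite[Proposition 1]{MN} and the Picard--Lefschetz formula, the monodromy orbit of any class with non-zero image in $H$ spans $H_1(U_b,\C)$. This applies to the vanishing cycles. The monodromy is generated by unipotent elements, so its Zariski closure is connected and $V=H$.

Suppose $K\neq G$. Then no vanishing cycle lies in $K$, since otherwise $\log K$ would generate $\g$. The contraction of Theorem \ref{general} does not lower the genus, so it is unramified, and $K$ contains no essential loop. Now let $I:H_1(U_b,\C)\to\X$ be the leading coefficient of $\rho$. Its kernel is a proper invariant subspace, so it maps to zero in $H$. If the holonomies along $\delta_1,\delta_2$ commute, then $[I\delta_1,I\delta_2]=0$. These fields are then linearly dependent, and so are $\delta_1,\delta_2$ in $H$. This proves the first assertion.

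Near a point of $\bar U_b\cap D$ there are coordinates with $f-b=y/x^m$. The form $x^{m+1}\omega_\epsilon$ is holomorphic, so $\F_\epsilon$ is tangent to a small perturbation of $x\partial_x+my\partial_y$. Remove small balls around these points. Since $K=G$, the rest of $\bar U_b$ lifts to a one-parameter family of compact pieces of leaves, bounded by circles on the spheres. The backward real flow carries each circle to the singular point and sweeps out a punctured disc, closed in the punctured ball. By the Remmert--Stein theorem these leaves close up to compact curves. A foliation with infinitely many invariant compact curves has a rational first integral \cite{Jo}.
\end{proof}

\section{Main theorem}\label{third}

In this section $f$ is a Morse polynomial, $C$ is its set of critical values and $\omega_\epsilon$ has the form (\ref{lead}). The monodromy around $c\in C$ is a product of Dehn twists about disjoint curves. It is unipotent, so $S$ is the whole Zariski closure of $\Pi$ in $\mathrm{GL}(H)$. However, $S$ may now be much smaller than a symplectic group. We compensate for this by mapping $G/K$ to a free product.

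The monodromy acts trivially on $H^1(U_b,\C)/H^*$. Let $L\subset H^1(U_b,\C)$ be the space of invariant classes. As $\pi_1(\C\setminus C)$ is free, these classes extend to $\C^2\setminus f^{-1}(C)$. Thus $L$ is spanned by the forms $df_j/f_j$, where $f_j$ runs over the irreducible factors of the $f-c$, $c\in C$. We have $L\cap H^*=0$, because a rational class in this space is represented by a holomorphic form with real periods. Fix a rational complement $H'\supset H^*$ of $L$. It is invariant under the monodromy.

Join $b$ to each $c\in C$ by a path. This gives a map $U_b\to U_c$ which collapses the vanishing cycles. Let $u_c\in H^1(U_b,\C)$ be the pull-back of the class of $\omega|_{U_c}$, and $u_c'$ its component in $H'$.

At a node $q$ of $U_c$, choose coordinates with $f-c=xy$ and write $d\omega(q)=\lambda_q\,dx\wedge dy$. Give a passage through $q$ from the $x$-axis to the $y$-axis the weight $\lambda_q$, and the reverse passage the weight $-\lambda_q$. For a set $Q$ of nodes of $U_c$, summing the weights of the passages through $Q$ defines a class $v_Q\in H^*$. We write $v_c$ when $Q$ consists of all the nodes.

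Let $c_q(\epsilon)$ be the critical value of $f_\epsilon$ at the critical point near $q$. A \emph{cluster} is an equivalence class of nodes for the relation $c_q-c_{q'}=O(\epsilon^k)$.

We write the elements of the free product $\C*\C$ as words in $X^a$ and $Y^\lambda$. The \emph{classes} of a homomorphism $G\to\C*\C$ are the two components of the induced map $G\to\C^2$. The first lemma is in the spirit of Cohen's theorem \cite{Co} that translations and power maps generate a free product.

\begin{lemm}\label{free}
For every cluster $Q\subset U_c$ there is a homomorphism $\theta:G\to\C*\C$ which is trivial on $K$ and has classes $-u_c$ and $v_Q$.
\end{lemm}

\begin{proof}
Subtracting a function of $\epsilon$ from $f_\epsilon$, we may assume that $c=0$ and $c_q=\kappa_q\epsilon^k+O(\epsilon^{k+1})$ for $q\in Q$. Take the base point at a smooth point $p$ of $U_0$, and put $c_p=\kappa_p=0$.

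Suppose that the image of $\delta$ in $U_0$ passes through nodes $q_1,\dots,q_n$ of $Q$, with weights $\lambda_1,\dots,\lambda_n$. Put $q_0=q_{n+1}=p$, let $\gamma_j$ be the part of the loop from $q_j$ to $q_{j+1}$, and define
\[
\theta(\delta)=X^{a_0}Y^{\lambda_1}X^{a_1}\cdots Y^{\lambda_n}X^{a_n},\qquad a_j=\kappa_{q_j}-\kappa_{q_{j+1}}-\int_{\gamma_j}\omega .
\]
By van Kampen's theorem $\theta$ is a homomorphism, and it has the stated classes.

Given such a word and $\sigma\in\R^n$, define affine functions of $z$ by
\begin{equation}\label{aff}
z_1=z+a_0,\qquad z_{j+1}=e^{i\lambda_j\sigma_j}z_j+a_j .
\end{equation}
Let $w_j(\sigma)$ be the zero of $z_j$, $1\le j\le n$. The level sets of $j\mapsto w_j(\sigma)$ are the \emph{blocks} of $\sigma$. We call $\A\subset\R^n$ \emph{admissible} if $0\in\A$ and each $\sigma\in\A$ satisfies:
\begin{itemize}
\item[(a)] $z_{n+1}\equiv z$;
\item[(b)] $\sigma+s\in\A$ for all small $s\in\R^n$ which are constant on the blocks of $\sigma$.
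\end{itemize}

\emph{Step 1: a word with an admissible set is trivial.} If $\lambda_j=0$, delete this letter and project $\A$. If $a_j=0$ with $0<j<n$, then $w_j\equiv w_{j+1}$; merge the two neighboring letters and intersect $\A$ with $\sigma_j=\sigma_{j+1}$. Both operations preserve admissibility, so we may assume that neither applies. If $n=0$, then $a_0=0$ by (a).

Suppose $n\geq1$, and choose $\sigma\in\A$ with the largest number of blocks. Small moves as in (b) can only refine the blocks, so they leave them unchanged. If all blocks are singletons, varying $\sigma_1$ changes the slope of $z_{n+1}$, contradicting (a). Otherwise take $j<l$ in one block with $l-j$ minimal. At $z=w_j$ we have $z_{j+1}=a_j\neq0$, so $l>j+1$. By minimality, the block of $j+1$ contains no other index between $j$ and $l$. Add $s$ to $\sigma$ on this block. The value of $z_l$ at $w_j$ then has the form $A+Ba_je^{i\lambda_{j+1}s}$ with constants $A$ and $B\neq0$. It does not remain zero, so the block of $j$ splits, a contradiction.

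\emph{Step 2: the local maps.} From now on $\epsilon>0$. At each node $q$ of $U_0$ take Morse coordinates for $f_\epsilon$. The two separatrices of $\F_\epsilon$ depend holomorphically on parameters, so they are $O(\epsilon^k)$-close to the axes. Straightening them gives coordinates in which
\[
\F_\epsilon:\ x\,dy+(1-\epsilon^k\ell)\,y\,dx=0,\qquad xy=f_\epsilon-c_q+\epsilon^kg,
\]
where $\ell,g$ are holomorphic in $(x,y,\epsilon)$ and $g(0)=0$. After multiplying $\omega_\epsilon$ by a large constant, we may assume that they are defined for $|x|,|y|<2$. Comparison with (\ref{lead}) gives, at $\epsilon=0$, the congruence $\omega\equiv dg-\ell y\,dx$ modulo $d(xy)$. Hence $\ell(0)=\lambda_q$, and $\omega=dg$ on the axes.

Use the coordinate $t=xy$ on the sections $x=1$ and $y=1$, and $t=f_\epsilon$ on a section at $p$. Let $\gamma$ be a path in $U_0$ from $q$ to $q'$, each a node or $p$, with no node in its interior. Along the leaves $df_\epsilon=-\epsilon^k\omega+O(\epsilon^{k+1})$. The holonomy between the corresponding sections is therefore
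\begin{equation}\label{reg}
t\mapsto t+c_q-c_{q'}-\epsilon^k\Big(\int_\gamma\omega+O(|t|+\epsilon)\Big).
\end{equation}

To pass through $q$, start at $(1,e^\tau)$ and follow the leaf over the segment $\log y=(1-s)\tau$, $0\leq s\leq1$. Then
\[
d\log(xy)=\frac{\epsilon^k\ell\,\tau}{1-\epsilon^k\ell}\,ds,\qquad \log x=s\tau\big(1+O(\epsilon^k)\big).
\]
For a suitable constant $A$, the path stays in the bidisc whenever $\re\tau<-A\epsilon^k|\tau|$. It ends at $(e^{\tau'},1)$, where $\tau'=\tau+O(\epsilon^k|\tau|)$. By dominated convergence, this Dulac map satisfies
\begin{equation}\label{dul}
\tau'=\tau+\epsilon^k\tau\big(\lambda_q+o(1)\big)
\end{equation}
as $\epsilon\to0$ and $\re\tau\to-\infty$ with $\epsilon^k\tau$ bounded. For the reverse passage $\lambda_q$ changes sign.

\emph{Step 3: continuation of the identity.} Let $\delta\in K$. Fix a small $t_0\neq0$ whose argument is not the limit of $\arg c_q(\epsilon)$ for any $q\notin Q$. Near $t_0$, the holonomy along $\delta$ is a composition of maps (\ref{reg}) and Dulac maps, with certain determinations of the logarithms. This composition is the identity.

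Continue it along the segment from $t_0$ to $\epsilon^kz_0$, where $z_0$ is a large fixed positive multiple of $t_0$. On this segment $|t-c_q|\geq\mathrm{const}\cdot|t|$ for all nodes $q$. A Dulac map with bounded $\im\tau$ moves its input by $O(\epsilon^k|\tau e^\tau|)=O(\epsilon^k)$. By induction along the composition, the input at a node $q$ is $t-c_q+O(\epsilon^k)$, with a constant independent of $z_0$. It is therefore non-zero with bounded argument, and the continuation exists.

Now put $t=\epsilon^kz$ with $z$ bounded. At a node outside $Q$ the input is $-c_q(1+o(1))$. The Dulac map there is single-valued in $z$ and moves its input by $o(\epsilon^k)$.

A branch of the composition is thus specified by the logarithms $\tau_1,\dots,\tau_n$ of the inputs at $q_1,\dots,q_n$. We call $\sigma_j=\epsilon^k\im\tau_j$ its \emph{parameters}. By (\ref{reg}) and (\ref{dul}), the $j$-th input is $\epsilon^k(z_j+o(1))$ and the output is $\epsilon^k(z_{n+1}+o(1))$, with $z_j$ as in (\ref{aff}). This is uniform for $(z,\sigma)$ in compact sets on which $z\neq w_j(\sigma)$ for all $j$. Every branch can be continued as long as $(z,\sigma)$ stays in such a set.

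Let $\A$ be the set of $\sigma$ with the following property. For some $z$ different from all $w_j(\sigma)$, and all small $\epsilon$, there is a branch which is the identity near $z$, and its parameters tend to $\sigma$ as $\epsilon\to0$. We have shown that $0\in\A$. Moving $z$ along a fixed path which avoids the $w_j(\sigma)$ changes each $\tau_j$ by $O(1)$. So any such $z$ will do, and (a) follows.

For (b), take disjoint small circles around the distinct points $w_j(\sigma)$. Given a small real $s$, let $z$ run $\lfloor s/(2\pi\epsilon^k)\rfloor$ times around one of them. As long as the parameters stay close to $\sigma$, the quotient of the $j$-th input by $\epsilon^k(z-w_j(\sigma))$ stays close to a non-zero constant. Hence $\tau_j-\log(z-w_j(\sigma))$ changes by $O(1)$, and the parameters do stay close to $\sigma$. In the end the $j$-th parameter has changed by $s+o(1)$ if the circle surrounds $w_j(\sigma)$, and by $o(1)$ otherwise. Doing this for each circle in turn proves (b).

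So $\A$ is admissible, and $\theta(\delta)=1$ by Step 1.
\end{proof}

The second lemma is a relative analogue of the theorems of Castelnuovo--de Franchis and Siu--Beauville.

\begin{lemm}\label{cdf}
The group $K$ has a contraction in each of the following cases.
\begin{enumerate}
\item A non-zero rational class $v\in H^*$ vanishes on $K$, and its monodromy orbit spans a space of dimension at most two.
\item A homomorphism $\theta:G\to\Q*\Q$ is trivial on $K$, and its classes $u,v$ are linearly independent modulo $L$, with $v\in H^*$.
\end{enumerate}
\end{lemm}

\begin{proof}
We first study the element $\nu$ of Proposition \ref{hodge}.4. The ideal $\s'\subset\s$ generated by $\nu$ is real. The complementary ideal commutes with $\Theta$, so its real form preserves the Hodge metric and is compact. The quotient of $S$ by the normal subgroup corresponding to $\s'$ thus has no real unipotent elements other than $1$. Since the monodromy is generated by unipotents, $\s'=\s$.

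Split the eigenspaces of $\nu'$ in $H^*$ into simple $S$-modules. On each of them $\nu$ is non-zero, because $L\cap H^*=0$. It also has trace zero and differs from $\Theta$ by a scalar. We conclude:

\begin{itemize}
\item[$(*)$] On each simple submodule of $H^*$, $\nu$ has exactly two eigenvalues $a$ and $a-1$, with $0<a<1$. The positive eigenspaces of $\nu$ span $H^{1,0}$ and the negative ones span $H^{0,1}$.
\end{itemize}

In particular every non-zero submodule is stable under $\Theta$ and has dimension at least two. In case 1 the orbit of $v$ therefore spans a rational Hodge structure of rank two. It vanishes on $K$, since $K$ is invariant, and this settles case 1.

In case 2, let $u^\flat\in H^*$ be the restriction of $u$ to the subspace $H$ of Proposition \ref{hodge}. We claim that $(gu)^\flat$ and $gv$ are independent for some $g$ in the monodromy group. Otherwise they are dependent for all $g$ in its Zariski closure in $\mathrm{GL}(H^1(U_b,\C))$, which contains $S$. Choose $\mu$ so that $u_1=u-\mu v$ has $u_1^\flat=0$. Then $u_1$ is fixed by $S$. The vectors $gu_1-u_1$, for $g$ acting trivially on $H^*$, form an $S$-invariant subset of $\C v$. By $(*)$ they are zero. Hence $u_1\in L$, a contradiction.

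Composing $\theta$ with an element of $\Pi$, we may thus assume that $P=\C u^\flat+\C v$ is a plane. It is defined over $\R$.

Suppose that $sP\cap H^{0,1}\neq0$ for all $s\in S(\R)$. Then each $sP$, being real, is stable under $\Theta$. So $P$ is stable under the operators $s^{-1}\Theta s-\Theta=s^{-1}\nu s-\nu$. These span an ideal of $\s$ modulo which $\nu$ is central, hence zero. This ideal is therefore $\s$. Thus $P$ is a submodule, and case 1 applies to $v$.

Otherwise, let $M$ be the submodule generated by $P$, and $a$ the largest eigenvalue of $\nu$ on $M$. For general $s\in S$, the plane $sP$ meets $H^{0,1}$ trivially and has a non-zero projection to the eigenspace of $a$.

The map $\theta$ induces $J:\g\to\LL$, which vanishes on the closed ideal generated by $\log K$. This ideal is $S$-invariant. Compose $J$ with a general element of $S$ and with a suitable linear change of $X,Y$. On $H$ we then have
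\[
J=(\alpha+\cdots)X+(\beta+\cdots)Y+\text{brackets},
\]
where $\alpha,\beta$ are independent eigenvectors of $\nu$ in $M$ with eigenvalues $a\geq a'>0$, and the dots are terms with smaller eigenvalues. By $(*)$, $\alpha$ and $\beta$ are holomorphic. Also $a'-1$ is an eigenvalue on $M$. So is $1-a'$, because $M$ is real and $\bar\nu=-\nu$. Hence
\[
a+a'\geq1 .
\]

For $T>0$, let $J_T$ be obtained from $J$ by composing with the element of $S$ which transforms covectors by $T^\nu$, and substituting $T^{-a}X$ and $T^{-a'}Y$ for $X$ and $Y$. Each $J_T$ vanishes on $\log K$. Let $T\to\infty$. Every bracket contains both $X$ and $Y$, so it is multiplied by at most $T^{-1}$, while all eigenvalues of $\nu$ are less than $1$. Therefore
\[
J_T(h)\to\alpha(h)X+\beta(h)Y\quad(h\in H),\qquad J_T(e_i)\to0
\]
coefficientwise. By Proposition \ref{hodge}.3, $J_{\alpha,\beta}$ vanishes on $\log K$. So all iterated integrals of $\alpha,\beta$ vanish along $K$, and Proposition \ref{wkb} gives a contraction.
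\end{proof}

It remains to see when the classes in Lemma \ref{free} are independent. This is where the bound on the degree is used.

\begin{lemm}\label{per}
Assume that $\omega$ is not as in the second case of Theorem \ref{main}. Then $u_c'\neq0$ for all $c\in C$. If moreover $v_c\in\C u_c'$ for all $c$, then some $v_c$ is non-zero and its monodromy orbit spans a space of dimension at most two.
\end{lemm}

\begin{proof}
By a section we mean a holomorphic section of the bundle $H^1(U_t,\C)$ over $\C\setminus C$. Its growth is that of its periods in sectors. We call it \emph{mild} if it is $O(\log|t-c|)$ at each $c\in C$. For a polynomial $R$, the section $[R]$ defined by $R\,dx\wedge dy/df$ is mild.

Let $F$ be the top homogeneous part of $f$, let $R_i$ be a homogeneous basis of $\C[x,y]/(F_x,F_y)$, and put $m_i=(\deg R_i+2)/d$. Rescaling $(x,y)$ by $t^{1/d}$ shows that $t^{1-m_i}[R_i]$ tends at infinity to the class of $R_i\,dx\wedge dy/dF$ on $\{F=1\}$. These classes form a basis, and $\sum(m_i-1)=0$ \cite{AGV}. The period determinant of the $[R_i]$ is single-valued, has removable singularities on $C$, and has a non-zero limit at infinity. So it is a non-zero constant.

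Write a section as $\xi=\sum p_i(t)[R_i]$. By Cramer's rule, the $p_i$ are entire if $\xi$ is mild, and
\begin{equation}\label{cramer}
\xi=O(|t|^s)\ \Longrightarrow\ p_i=O(|t|^{s+1-m_i})\qquad(t\to\infty).
\end{equation}
Put $E=\{[R]:\deg R\leq d-2\}$. It is the span of the $[R_i]$ with $m_i\leq1$. We use two facts.

\begin{itemize}
\item[(A)] A mild section which is bounded at infinity lies in $E$. If it is $O(1/t)$, it is zero.
\item[(B)] If $\deg R\le d-2$ and the periods of $[R]$ vanish on all cycles in the smooth part of one fiber $U_c$, then $R=0$.
\end{itemize}

Fact (A) follows from (\ref{cramer}). For (B), note that $R\,dx\wedge dy/df$ has at most simple poles on the normalization of each component of the projective curve. Having no periods, it vanishes. So $f-c$ divides $R$.

Let $I(t)$ be the component in $H'$ of the class of $\omega|_{U_t}$. At infinity $I=O(t)$, hence $I'=O(1)$ and $I''=O(1/t)$. Near $c$, the Picard--Lefschetz formula and integration of $d\omega/df$ through the nodes give
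\[
I=A(t)+B(t)\log(t-c),\qquad A(c)=u_c',\quad B(c)=0,\quad B'(c)=-v_c,
\]
with $A,B$ holomorphic. Note also that a flat section with values in $H'$ is zero.

Suppose $I=0$. Then the section $d\omega/df$ takes values in $L$. It is mild and bounded, so it is a constant $\sum\mu_j\,df_j/f_j$. Put $\omega^*=\sum\mu_j(f-c_j)df_j/f_j$, a form of degree at most $d-1$. By (B) we have $d(\omega-\omega^*)=0$, which is excluded. So $I\neq0$.

Suppose $u_c'=0$. By (A), both $\xi=I/(t-c)$ and $I'$ lie in $E$. Hence so does $I'-\xi=(t-c)\xi'$. Its periods on the smooth part of $U_c$ vanish, because those of $\xi$ are holomorphic at $c$. By (B), $\xi$ is flat, hence zero, a contradiction.

Now let $v_c=-r_cu_c'$ for all $c$, and put $r(t)=\sum r_c/(t-c)$. The section $\xi=I''-rI$ is mild and bounded, so $\xi\in E$. We claim that $\sum r_c=0$.

Write $I=\sum p_i[R_i]$ with polynomials $p_i$. For $m_i>1$, the $i$-th coordinate of $I''$ is $rp_i$, and by (\ref{cramer}) it is $o(1/t)$. If $\sum r_c\neq0$, this forces $p_i=0$ whenever $m_i>1$. Choose $c$ with $r_c\neq0$. The section $\sum p_i(c)[R_i]$ lies in $E$ and differs from $I$ by $o(1)$ at $c$. Its periods on the smooth part of $U_c$ are those of $u_c'=-v_c/r_c$, which are zero. By (B) it vanishes, and so $u_c'=0$, a contradiction. This proves the claim.

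It follows that $\xi=O(1/t)$, so $I''=rI$ by (A). If $r$ were zero, $I'$ and then $I$ would be flat, hence zero. So some $v_c$ is non-zero. The values of all branches of $I$ span an invariant space of dimension at most two. It contains $u_c'$ and hence $v_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that neither of the first two cases holds. Let $Q\subset U_c$ be a cluster and let $\ell_1,\ell_2:\C\to\Q$ be $\Q$-linear maps. Composing the homomorphism of Lemma \ref{free} with $\ell_1*\ell_2$ gives a homomorphism $G\to\Q*\Q$, trivial on $K$, with classes $-\ell_1u_c$ and $\ell_2v_Q$. If $\ell_1u_c'$ and $\ell_2v_Q$ are independent for some choice, Lemma \ref{cdf}.2 gives a contraction.

Suppose that they are always dependent. A complex class $w$ is a linear combination of the rational classes $\ell w$, and $u_c'\neq0$ by Lemma \ref{per}. So, whenever $v_Q\neq0$, the classes $u_c'$ and $v_Q$ are multiples of one rational class. Summing over the clusters of $U_c$, we find that $v_c\in\C u_c'$ and that $v_c$ is a multiple of a rational class. It vanishes on $K$ by Lemma \ref{free}. By Lemma \ref{per}, some $v_c$ is non-zero and its orbit spans a space of dimension at most two. Lemma \ref{cdf}.1 then gives a contraction.
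\end{proof}

\end{document}
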